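\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Pplus}{\mathbb P^{+}}
\newcommand{\Pme}{\mathbb P^{\mathrm{me}}}

\title{A short proof of the path-to-survival theorem for critical branching processes in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vatutin and Dyakonova proved that if a critical branching process in a random environment is conditioned to survive for $n$ generations, then on every time scale $1\ll p\ll n$ its rescaled logarithm converges to a stable process conditioned to stay positive. We give a short proof under the same hypotheses that quotes no theorem about branching processes. One variance estimate shows that a large population which survives stays within a factor of two of its conditional mean. Fatou's lemma then reduces the case of one ancestor to that of a large population.
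\end{abstract}

\section{The theorem}

Let $Q$ be a random probability measure on $\{0,1,2,\dots\}$ with mean $e^{X}\in(0,\infty)$. For a fixed integer $a\ge0$ put
\[
\zeta=e^{-2X}\sum_{y\ge a}y^2\,Q(\{y\}).
\]
The environment $\Pi=(Q_1,Q_2,\dots)$ consists of independent copies of $Q$, and $X_k,\zeta_k$ are the corresponding copies of $X,\zeta$. Given $\Pi$, the individuals of generation $k-1$ reproduce independently with law $Q_k$. Let $Z_k$ be the size of generation $k$. We write $\PP_z$ for the joint law of environment and population when $Z_0=z$, and $\PP=\PP_1$. The associated random walk is $S_0=0$, $S_k=X_1+\dots+X_k$. We assume throughout:
\begin{itemize}
\item[(A1)] There are $c_n>0$ with $S_n/c_n\Rightarrow B_1$, where $B$ is a strictly $\alpha$-stable L\'evy process, $0<\alpha\le2$, and $\rho=\mathbb P(B_1>0)\in(0,1)$.
\item[(A2)] $\EE(\log^+\zeta)^{\alpha+\varepsilon}<\infty$ for some $a$ and some $\varepsilon>0$.
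\end{itemize}
These are Conditions A1 and A2 of \cite{VD}, except that \cite{VD} fixes a particular $c_n$ and excludes some values of the skewness.

Let $\Pplus$ be the law of $B$ started at $0$ and conditioned to stay positive \cite{Ch}. It is a law on the Skorokhod space $D=D([0,\infty),\mathbb R)$. Put
\[
S^{(p)}=\bigl(S_{\lfloor pu\rfloor}/c_p\bigr)_{u\ge0},\qquad
H^{(p)}=\bigl(\log^+Z_{\lfloor pu\rfloor}/c_p\bigr)_{u\ge0}.
\]
We use $\log^+$ only so that the path is defined after extinction.

\begin{theorem}[Vatutin and Dyakonova {\cite[Theorems 1 and 3]{VD}}]\label{main}
Let $p=p(n)\to\infty$ and $p/n\to0$. Under $\PP(\,\cdot\mid Z_n>0)$, both $H^{(p)}$ and $S^{(p)}$ converge in law in $D$ to $\Pplus$.
\end{theorem}

In particular, $\PP(\log Z_p\le yc_p\mid Z_n>0)\to\Pplus(B_1\le y)$ for $y>0$, because under $\Pplus$ the path is a.s.\ continuous at time $1$ and $B_1$ has no atoms.

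\paragraph{The known proof.}
The proof in \cite{VD} builds on the theory of Afanasyev, Geiger, Kersting and Vatutin \cite{AGKV}, who treated the scale $p=n$. It imports from \cite{AGKV}:
\begin{itemize}
\item the asymptotics of $\PP(Z_n>0)$;
\item two transfer lemmas (Lemmas 2.5 and 4.1), the second of which decomposes survival at the time of the minimum of the walk;
\item the theorem that, in an environment conditioned to keep the walk nonnegative, $\lim Z_ke^{-S_k}>0$ a.s.\ on survival (Proposition 3.1). This rests on Tanaka's path decomposition and on estimates for generating functions.
\end{itemize}
It also uses Doney's uniform first-passage asymptotics \cite{Do} and the invariance principle for conditioned random walks of Caravenna and Chaumont \cite{CC}. The sequel \cite{VD2} uses the same tools, and we know of no proof by another route.

\paragraph{What is new.}
The contribution of this note is the proof. Of the results just listed, it keeps only the invariance principle of \cite{CC}, which identifies the limit. Its other inputs are classical, and all are stated in Section~\ref{facts}. Two arguments replace the branching theory of \cite{AGKV}.
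\begin{enumerate}
\item For a large fixed $z=Z_0$, the event that $Z_j$ stays close to $ze^{S_j}$ for all $j\le n$ has nearly the probability that the first-moment bound allows for survival (Proposition~\ref{large}). So this event accounts for almost all survival.
\item At a late fixed time $k$, small populations contribute little to survival, simply because $\PP(Z_k>0)\to0$ (Section~\ref{proof}).
\end{enumerate}
An elementary inequality, the lower bound in Lemma~\ref{walk}(b), replaces \cite{Do}. The asymptotics of $\PP(Z_n>0)$ comes out as a by-product. Section~\ref{joint}, which is not needed for Theorem~\ref{main}, recovers the two joint limit theorems of \cite{VD}.

\paragraph{Borrowed ideas.}
The change of measure below is that of \cite{BD}, applied to random environments in \cite{GK}. The device of extending the horizon from $n$ to $(1+\delta)n$ is from the proof of \cite[Lemma 2.5]{AGKV}. Lemma~\ref{walk}(a) and the upper bound in Lemma~\ref{walk}(b) are known \cite[Lemma 2.1]{AGKV}, and our proof of the latter is a variant of that of \cite[Lemma 12]{DW1}. Letting a process first move away from the absorbing boundary is in the spirit of Denisov and Wachtel \cite{DW2}. Large initial populations were studied by Afanasyev \cite{Af}, with $\log Z_0$ of order $\sqrt n$. Shklyaev \cite[proof of Lemma 1]{Sh} uses an event like our $G_n$ to bound a survival probability from below on the exponential scale.

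\section{Quoted facts}\label{facts}

Let $L_n=\min_{0\le j\le n}S_j$. Call $k\ge0$ a \emph{ladder epoch} if $S_k<S_j$ for all $0\le j<k$. For $x\ge0$ put
\begin{gather*}
q_n(x)=\PP(L_n\ge-x),\qquad q_n=q_n(0),\qquad
v_k(x)=\PP(k\text{ is a ladder epoch},\ S_k\ge-x),\\
V(x)=\sum_{k\ge0}v_k(x),\qquad U(x)=\sum_{k\ge0}\PP(L_k\ge0,\ S_k\le x).
\end{gather*}
Set $V(x)=0$ for $x<0$. The following facts hold under (A1).

\begin{itemize}
\item[(F1)] The sequence $c_n$ is regularly varying with index $1/\alpha$, and $\EE|X|^s<\infty$ for $0<s<\alpha$ \cite[XVII.5]{Fe}. The walk oscillates, and $q_n$ is regularly varying with index $\rho-1$ \cite[\S8.9]{BGT}.
\item[(F2)] $V$ is the renewal function of the strict descending ladder heights. So it is finite, nondecreasing, unbounded, and subadditive on $[0,\infty)$. By duality, $U$ is the renewal function of the weak ascending ladder heights, hence a constant multiple of the function $V$ of the walk $-S$ \cite[XII.1--2]{Fe}. Moreover $\EE V(x+X)=V(x)$ for $x\ge0$ \cite{BD}.
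\end{itemize}

By the last identity there is, for each $x\ge0$, a law $\PP^x$ of the environment whose density on $\sigma(Q_1,\dots,Q_k)$ is $V(x+S_k)\mathbf 1\{L_k\ge-x\}/V(x)$. Under $\PP^x$, the process $x+S$ is the walk started at $x$ and conditioned to stay nonnegative. For $k\le n$ and $F=F(Q_1,\dots,Q_k)\ge0$, the Markov property gives
\begin{equation}\label{markov}
\EE[F;\,L_n\ge-x]=V(x)\,\EE^x\Bigl[F\,\frac{q_{n-k}(x+S_k)}{V(x+S_k)}\Bigr].
\end{equation}

\begin{itemize}
\item[(F3)] If $x_j\ge0$ and $x_j/c_j\to0$, then the law of $S^{(j)}$ under $\PP^{x_j}$ converges weakly to $\Pplus$ \cite[Theorem 1.1]{CC}. For Theorem~\ref{main} we need only constant $x_j$.
\end{itemize}

We also use an elementary property of the Skorokhod topology.

\begin{itemize}
\item[(F4)] Let $Y_n\Rightarrow Y$ in $D$, $0\le t_n\to0$ and $T_n\to\infty$. If $\sup_{u\le T_n}|Y_n'(u)-Y_n((u-t_n)^+)|\to0$ in probability, then $Y_n'\Rightarrow Y$. (The time change $u\mapsto u+\min(u,t_n)$ undoes the delay except on $[0,t_n]$, where the paths are asymptotically constant.)
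\end{itemize}

\section{The walk above a fixed barrier}

\begin{lemma}\label{walk}
There is a constant $C$ such that the following hold for all $x,y\ge0$.
\begin{itemize}
\item[(a)] $q_n(x)\sim V(x)q_n$ as $n\to\infty$ with $x$ fixed.
\item[(b)] $(1-q_n(x))\,V(x)q_n\le q_n(x)\le CV(x)q_n$ for all $n\ge0$.
\item[(c)] $\sum_{n\ge0}\PP(L_n\ge-x,\ x+S_n\le y)\le V(x)U(y)$.
\item[(d)] $V(c_n)=O(1/q_n)$. As $t\to\infty$, $V(t)\le t^{\alpha(1-\rho)+o(1)}$ and $U(t)\le t^{\alpha\rho+o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Splitting the path at the first time $k$ with $S_k=L_n$ gives
\begin{equation}\label{split}
q_n(x)=\sum_{k=0}^n v_k(x)\,q_{n-k}.
\end{equation}

(a) By \eqref{split}, $\sum_n q_n(x)s^n\sim V(x)\sum_n q_ns^n$ as $s\uparrow1$. Apply (F1) and the Tauberian theorem for monotone sequences \cite[XIII.5, Theorem 5]{Fe}.

(b) By monotonicity, \eqref{split} and (F1),
\[
(n+1)q_n(x)\le\sum_{j\le n}q_j(x)\le V(x)\sum_{j\le n}q_j\le CV(x)(n+1)q_n .
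\]
For the lower bound, \eqref{split} gives $q_n(x)\ge q_n\bigl(V(x)-\sum_{k>n}v_k(x)\bigr)$. The last sum is the mean number of ladder epochs $k>n$ with $S_k\ge-x$. There are none unless $L_n\ge-x$. Given that there is one, their mean number is at most $V(x)$, by the strong Markov property at the first of them. So the sum is at most $q_n(x)V(x)$.

(c) Split at the same time $k$. On the event in question, $S_n-S_k\le x+S_n\le y$. So the $n$th term is at most $\sum_{k\le n}v_k(x)\PP(L_{n-k}\ge0,\ S_{n-k}\le y)$. Sum over $n$.

(d) We have $1-q_n(c_n)\ge\PP(S_n<-c_n)\to\mathbb P(B_1<-1)>0$, so (b) gives $V(c_n)q_n=O(1)$. The bound on $V(t)$ follows by monotonicity, since $c_n=n^{1/\alpha+o(1)}$ and $q_n=n^{\rho-1+o(1)}$. The bound on $U$ is the same bound for $-S$, by (F2).
\end{proof}

\begin{lemma}\label{barrier}
Fix $x\ge0$, and let $p\to\infty$ with $p/n\to0$. Under $\PP(\,\cdot\mid L_n\ge-x)$, the process $S^{(p)}$ converges in law to $\Pplus$.
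\end{lemma}

\begin{proof}
Let $m=\lfloor\sqrt{pn}\rfloor$ and $\Gamma\in\sigma(Q_1,\dots,Q_m)$. Use \eqref{markov} at time $m$, the inequality $q_{n-m}(\cdot)\ge q_n(\cdot)$, and the lower bound in Lemma~\ref{walk}(b). This gives
\[
\PP(\Gamma\mid L_n\ge-x)\ge\frac{V(x)q_n}{q_n(x)}\Bigl(\PP^x(\Gamma)-\EE^x q_n(x+S_m)\Bigr).
\]
The fraction tends to $1$. By (F3), $(x+S_m)/c_m$ is tight under $\PP^x$. For each integer $K\ge1$,
\[
q_n(Kc_m)\le CKV(c_m)q_n=O(q_n/q_m)\to0 ,
\]
because $m/n\to0$. Hence $\EE^xq_n(x+S_m)\to0$. Applying the inequality to $\Gamma$ and to its complement, we get $\PP(\Gamma\mid L_n\ge-x)-\PP^x(\Gamma)\to0$ uniformly in $\Gamma$. Since $m/p\to\infty$, (F3) and (F4) finish the proof.
\end{proof}

\section{A large population follows its mean}

We compare survival with the two events
\[
G_n=\Bigl\{\Bigl|\frac{Z_j}{Z_0e^{S_j}}-1\Bigr|\le\frac12\ \text{ for all }j\le n\Bigr\},\qquad
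A_n=\{L_n\ge-\log(2Z_0)\},
\]
both taken to be empty if $Z_0=0$. On $G_n$ each $Z_j$, $j\le n$, is a positive integer, so $1\le Z_j\le2Z_0e^{S_j}$. Thus
\begin{equation}\label{incl}
G_n\subset A_n\cap\{Z_n>0\}.
\end{equation}
Let $\xi$ be a standard exponential variable independent of everything else, so that $\min(1,e^{-t})=\PP(\xi\ge t)$ for all real $t$. Put $g(0)=h(0)=0$ and, for $z\ge1$,
\[
g(z)=\liminf_{n\to\infty}\frac{\PP_z(G_n)}{q_n},\qquad h(z)=\EE V(\log(2z)+\xi).
\]
By subadditivity $V$ grows at most linearly, so $h$ is finite.

For $j\le n$ we have $\PP_z(Z_n>0\mid\Pi)\le\EE_z[Z_j\mid\Pi]=ze^{S_j}$. So $\PP_z(Z_n>0\mid\Pi)\le\min(1,ze^{L_n})$. Hence, for $z\ge1$, both $\PP_z(Z_n>0)$ and $\PP_z(A_n)$ are at most $\EE q_n(\log(2z)+\xi)$. By Lemma~\ref{walk}(a),(b) and dominated convergence,
\begin{equation}\label{upper}
\PP_z(\Gamma_n)\le Ch(z)q_n,\qquad
\limsup_{n\to\infty}\frac{\PP_z(\Gamma_n)}{q_n}\le h(z)
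\qquad\text{for }\Gamma_n=A_n\text{ or }\{Z_n>0\}.
\end{equation}
In particular $g\le h$. The next result shows that these bounds are sharp for large $z$.

\begin{proposition}\label{large}
$g(z)/h(z)\to1$ as $z\to\infty$.
\end{proposition}

\begin{proof}
Fix $r>0$, let $z\ge e^r$, and put $x=\log z-r\ge0$.

\emph{Given the environment.} Given $\Pi$, the sequence $W_j=Z_j/(ze^{S_j})$ is a martingale with $W_0=1$. The variance of $Q$ is at most $\sum_y y^2Q(\{y\})\le ae^X+\zeta e^{2X}$, so
\[
\EE_z[(W_{j+1}-W_j)^2\mid\Pi]=\frac{ze^{S_j}\operatorname{Var}(Q_{j+1})}{z^2e^{2S_{j+1}}}
\le\frac{ae^{-S_{j+1}}+\zeta_{j+1}e^{-S_j}}{z}.
\]
Put $\eta=4(1+a+\zeta)$, with copies $\eta_j$. By the $L^2$ maximal inequality, and since $\min(1,\cdot)$ is subadditive,
\begin{equation}\label{quenched}
F:=\PP_z(G_n^c\mid\Pi)\le\sum_{j=0}^n\min\bigl(1,\ z^{-1}\eta_{j+1}e^{-S_j}\bigr).
\end{equation}
Note that $F$ depends only on $Q_1,\dots,Q_n$.

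\emph{Averaging under $\PP^x$.} Take the generic pair $(X,\eta)$ independent of $\Pi$, and let $\Lambda=\log\eta+\xi\ge0$. Then $\min(1,z^{-1}\eta e^{-s})=\PP(x+s\le\Lambda-r\mid X,\eta)$ for every real $s$. Integrate the $j$th term of \eqref{quenched} using the density of $\PP^x$ at time $j+1$:
\[
\EE^xF\le\frac1{V(x)}\sum_{j\ge0}\EE\bigl[V(x+S_j+X);\ L_j\ge-x,\ x+S_j\le\Lambda-r\bigr].
\]
On the event shown, $\Lambda\ge r$ and $V(x+S_j+X)\le V(\Lambda+X)$. So Lemma~\ref{walk}(c), applied given $(X,\Lambda)$, yields
\begin{equation}\label{gamma}
\EE^xF\le\gamma(r):=\EE\bigl[U(\Lambda)V(\Lambda+X);\ \Lambda\ge r\bigr].
\end{equation}
This bound depends on neither $z$ nor $n$.

By (A2), $\Lambda\in L^{\alpha+\varepsilon}$. By (F1), $|\Lambda+X|$ has all positive moments of order less than $\alpha$. Lemma~\ref{walk}(d) now shows that $U(\Lambda)\in L^s$ for some $s>1/\rho$, and that $V(\Lambda+X)\in L^t$ for every $0<t<1/(1-\rho)$. The exponent conjugate to $s$ is such a $t$. By H\"older's inequality the product is integrable, so $\gamma(r)\to0$ as $r\to\infty$.

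\emph{Back to $\PP_z$.} Let $\delta>0$ and $l=\lceil\delta n\rceil$. By \eqref{markov} at time $n$, the upper bound in Lemma~\ref{walk}(b), and \eqref{gamma},
\[
\PP_z(G_n)\ge q_{n+l}(x)-\EE[F;\,L_{n+l}\ge-x]\ge q_{n+l}(x)-CV(x)\,q_l\,\gamma(r).
\]
Divide by $q_n$ and use Lemma~\ref{walk}(a) and (F1):
\[
g(z)\ge V(x)\bigl[(1+\delta)^{\rho-1}-C\delta^{\rho-1}\gamma(r)\bigr].
\]
Subadditivity gives $0\le h(z)-V(x)\le\EE V(r+\log2+\xi)$. As $V$ is unbounded, $V(x)/h(z)\to1$ when $z\to\infty$. Let $z\to\infty$, then $r\to\infty$, then $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

A union bound over the ancestors gives $\PP_z(G_n)\le\PP_z(Z_n>0)\le z\,\PP(Z_n>0)$. By Proposition~\ref{large}, $g(z)>0$ for some $z$. Hence
\begin{equation}\label{lower}
\liminf_{n\to\infty}\PP(Z_n>0)/q_n>0 .
\end{equation}

\emph{Step 1: restart at a fixed time.} Let $\mathcal F_k=\sigma(Q_j,Z_j:j\le k)$. Given $\mathcal F_k$, the process restarted at time $k$ has law $\PP_{Z_k}$. Let $G_{k,n}$ and $A_{k,n}$ be the events $G_{n-k}$ and $A_{n-k}$ for the restarted process. By \eqref{incl}, $G_{k,n}\subset A_{k,n}\cap\{Z_n>0\}$. Since $q_{n-k}\sim q_n$, Fatou's lemma and \eqref{upper} give
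\begin{equation}\label{fatou}
\EE g(Z_k)\le\liminf_{n\to\infty}\PP(G_{k,n})/q_n\le h(1).
\end{equation}
By Proposition~\ref{large}, for each $\delta>0$ there is a constant $C_\delta$ with $h(z)-g(z)\le\delta g(z)+C_\delta\mathbf 1\{z>0\}$ for all $z$. Therefore
\[
\varepsilon_k:=\EE[h(Z_k)-g(Z_k)]\le\delta h(1)+C_\delta\PP(Z_k>0).
\]
This shows that $\EE h(Z_k)<\infty$. It also shows that $\varepsilon_k\to0$, because $\PP(Z_k>0)\to0$ by \eqref{upper}.

Let $\Gamma_n$ be $A_{k,n}$ or $\{Z_n>0\}$. Condition on $\mathcal F_k$ and apply \eqref{upper}. The reverse Fatou lemma, with a multiple of $h(Z_k)$ as majorant, gives $\limsup_n\PP(\Gamma_n)/q_n\le\EE h(Z_k)$. Subtracting the first inequality of \eqref{fatou}, we obtain
\begin{equation}\label{key}
\limsup_{n\to\infty}\frac{\PP(\Gamma_n\setminus G_{k,n})}{q_n}\le\varepsilon_k
\qquad\text{for }\Gamma_n=A_{k,n}\text{ or }\{Z_n>0\}.
\end{equation}
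So survival can be replaced by $A_{k,n}$, which controls the walk, or by $G_{k,n}$, which ties the population to the walk.

\medskip
\emph{Step 2: the walk.} Let $\phi:D\to[-1,1]$ be continuous with $\int\phi\,d\Pplus=0$. Given $\mathcal F_k$ and $A_{k,n}$, the first $k$ steps are fixed, and the restarted walk is conditioned to stay above a fixed level for $n-k$ steps. Also $\PP(A_{k,n}\mid\mathcal F_k)\le Ch(Z_k)q_{n-k}$. So Lemma~\ref{barrier} and (F4), with $t_n=k/p$, give
\[
\EE[\phi(S^{(p)});\,A_{k,n}\mid\mathcal F_k]\big/q_{n-k}\to0\quad\text{a.s.},
\]
and the left side is dominated by $Ch(Z_k)$. Hence $\EE[\phi(S^{(p)});A_{k,n}]=o(q_n)$. By \eqref{key},
\[
\limsup_{n\to\infty}\bigl|\EE[\phi(S^{(p)});\,Z_n>0]\bigr|\big/q_n\le2\varepsilon_k .
\]
Let $k\to\infty$ and use \eqref{lower}. We get $\EE[\phi(S^{(p)})\mid Z_n>0]\to0$, which proves the theorem for $S^{(p)}$.

\medskip
\emph{Step 3: the population.} Let $R_n=\max_{j\le n}|\log^+Z_j-S_j|$. On $G_{k,n}$ we have $R_n\le R_k+\log2$. By \eqref{key}, and by \eqref{upper} applied at time $k$,
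\[
\limsup_{n\to\infty}\frac{\PP(R_n>t+\log2,\ Z_n>0)}{q_n}\le\varepsilon_k+C\,\EE[h(Z_k);\,R_k>t].
\]
Let $t\to\infty$ and then $k\to\infty$. By \eqref{lower}, $R_n$ is tight under $\PP(\,\cdot\mid Z_n>0)$. Under these laws, therefore,
\[
\sup_{u\le n/p}\bigl|H^{(p)}_u-S^{(p)}_u\bigr|=R_n/c_p\to0\quad\text{in probability}.
\]
Since $n/p\to\infty$, (F4) and Step 2 prove the theorem for $H^{(p)}$. \qed

\paragraph{Remark.}
Step 1 places all limit points of $\PP(Z_n>0)/q_n$ in $[\EE g(Z_k),\EE h(Z_k)]$, an interval of length $\varepsilon_k$. Also $h(z)-V(\log z)$ is bounded on $z\ge1$. Under (A1) and (A2) we have therefore reproved \cite[Theorem 1.1]{AGKV}, in the form
\[
\PP(Z_n>0)\sim\theta q_n,\qquad \theta=\lim_{k\to\infty}\EE[V(\log Z_k);\,Z_k>0]\in(0,\infty).
\]

\section{Complement: the scales $p$ and $n$ are independent}\label{joint}

Let $\Pme$ be the law on $D[0,1]$ of the meander of $B$. In this section only, we quote two more facts, from \cite{Ch} and \cite[(3.1), (3.12)]{CC}. There is $C_0>0$ such that, with $w(y)=C_0y^{\alpha(1-\rho)}$:
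\begin{itemize}
\item $q_nV(c_ny)\to w(y)$ locally uniformly in $y\ge0$;
\item on $D[0,1]$ the laws $\Pplus$ and $\Pme$ are equivalent, and $d\Pplus=w(B_1)\,d\Pme$.
\end{itemize}

\begin{corollary}[{\cite[Corollaries 2 and 4]{VD}}]
In the setting of Theorem~\ref{main}, each of the pairs $(S^{(p)},S^{(n)}|_{[0,1]})$ and $(H^{(p)},H^{(n)}|_{[0,1]})$ converges in law to $\Pplus\otimes\Pme$.
\end{corollary}

\begin{proof}
We first extend Lemma~\ref{barrier} to the pair $Y_n=(S^{(p)},S^{(n)}|_{[0,1]})$. Fix $x\ge0$ and let $m=\lfloor\sqrt{pn}\rfloor$. Under $\PP^x$ and given $Q_1,\dots,Q_m$, the later environment has law $\PP^{x+S_m}$. By (F3), $\max_{j\le m}|S_j|/c_n\to0$ in $\PP^x$-probability. By (F3) again, the conditional law of $((S_{m+\lfloor nu\rfloor}-S_m)/c_n)_{u\ge0}$ tends to $\Pplus$ in probability. On the other hand, $Q_1,\dots,Q_m$ determine $S^{(p)}$ up to time $m/p\to\infty$. With (F4), this shows that $(S^{(p)},S^{(n)})\Rightarrow\Pplus\otimes\Pplus$ under $\PP^x$. We may restrict the second path to $[0,1]$, since its limit is a.s.\ continuous at $1$.

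Let $\phi:D\times D[0,1]\to[0,1]$ be continuous. By \eqref{markov} with $k=n$,
\[
\EE[\phi(Y_n)\mid L_n\ge-x]=\frac{V(x)q_n}{q_n(x)}\,\EE^x\Bigl[\frac{\phi(Y_n)}{q_nV(x+S_n)}\Bigr].
\]
The integrand on the right converges in law to $\phi(B',B''|_{[0,1]})/w(B''_1)$, where $B',B''$ are independent with law $\Pplus$. By Fatou's lemma, the lower limit of the left side is at least $\int\phi\,d(\Pplus\otimes\Pme)$. The same holds for $1-\phi$. Hence $Y_n\Rightarrow\Pplus\otimes\Pme$ given $L_n\ge-x$.

Step 2 now applies to $Y_n$. Indeed, inserting $k$ fixed initial steps changes the second path only by a vanishing delay, a vanishing uniform error, and time and space factors that tend to $1$. The tightness of $R_n$ from Step 3 then gives the claim for the second pair.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Af} V.~I. Afanasyev, A branching process in a random environment, starting with a large number of particles, \emph{Teor. Veroyatnost. i Primenen.} \textbf{70}:1 (2025), 3--28.

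\bibitem{AGKV} V.~I. Afanasyev, J. Geiger, G. Kersting and V.~A. Vatutin, Criticality for branching processes in random environment, \emph{Ann. Probab.} \textbf{33} (2005), 645--673.

\bibitem{BD} J. Bertoin and R.~A. Doney, On conditioning a random walk to stay nonnegative, \emph{Ann. Probab.} \textbf{22} (1994), 2152--2167.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CC} F. Caravenna and L. Chaumont, Invariance principles for random walks conditioned to stay positive, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{44} (2008), 170--190.

\bibitem{Ch} L. Chaumont, Excursion normalis\'ee, m\'eandre et pont pour les processus de L\'evy stables, \emph{Bull. Sci. Math.} \textbf{121} (1997), 377--403.

\bibitem{DW1} D. Denisov and V. Wachtel, Exact asymptotics for the instant of crossing a curve boundary by an asymptotically stable random walk, arXiv:1403.5918.

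\bibitem{DW2} D. Denisov and V. Wachtel, Fluctuations of discrete-time random walks, arXiv:2602.18081.

\bibitem{Do} R.~A. Doney, Local behaviour of first passage probabilities, \emph{Probab. Theory Related Fields} \textbf{152} (2012), 559--588.

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GK} J. Geiger and G. Kersting, The survival probability of a critical branching process in random environment, \emph{Teor. Veroyatnost. i Primenen.} \textbf{45} (2000), 607--615.

\bibitem{Sh} A. Shklyaev, Survival probability of Markov linear recurrence sequence in a random environment: subcritical case, arXiv:2606.07194.

\bibitem{VD} V. Vatutin and E. Dyakonova, Path to survival for the critical branching processes in a random environment, \emph{J. Appl. Probab.} \textbf{54} (2017), 588--602. Statements are numbered as in arXiv:1603.03199.

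\bibitem{VD2} V.~A. Vatutin and E.~E. Dyakonova, How many families survive for a long time, arXiv:1608.08062.

\end{thebibliography}
\end{document}
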